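\documentclass[11pt,reqno]{amsart}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\ep}{\epsilon}
\newcommand{\p}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\les}{\lesssim}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\jt}{\langle t\rangle}
\newcommand{\be}{\mathbf e}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cC}{\mathcal C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\sn}{\mathsf n}
\newcommand{\su}{\mathsf u}
\newcommand{\sw}{\mathsf w}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sech}{sech}
\renewcommand{\Re}{\operatorname{Re}}

\title[Transverse stability for the ionic Euler--Poisson system]
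{A short proof of the transverse asymptotic stability of line solitary
waves for the ionic Euler--Poisson system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Rousset and Sun showed that small line solitary waves of the
three-dimensional ionic Euler--Poisson system are asymptotically stable under
localized irrotational perturbations. We give a short, self-contained proof of
their theorem, including the linear theory. Only the position of the wave is
modulated, and no moment in the transverse variables is required of the data.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns potential flows of the Euler--Poisson system for ions with
Boltzmann electrons,
\begin{equation}\label{EP}
\p_tn^i+\dv\big((1+n^i)\na\psi^i\big)=0,\qquad
\p_t\psi^i+\tfrac12|\na\psi^i|^2+h(1+n^i)+\phi=0,\qquad
\Delta\phi=e^\phi-1-n^i,
\end{equation}
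posed for $(x,y)\in\R\times\R^2$. Here $1+n^i$ is the density, $\na\psi^i$ the
velocity and $\phi$ the electric potential. The enthalpy is defined by $h(1)=0$
and $h'(\rho)=P'(\rho)/\rho$, for a smooth pressure law with $P'>0$.

Global stability of the constant state is due to Guo and Pausader \cite{GP}, who
combined dispersive estimates with a normal form \cite{Sh}. The system also has
one-dimensional solitary waves \cite{CDMS,BK1}. On the line, their linear
stability in the weighted spaces of Pego and Weinstein \cite{PW} was proved in
\cite{HS,BK2}. See \cite{MYZ} for linear estimates without exponential weights
and \cite{BCM} for a conditional nonlinear result.

Transverse stability of line waves was first understood for semilinear models:
the KP-II equation \cite{APS,Mi} and the Benney--Luke equation \cite{MS}. For a
quasilinear system one must also control the radiation left behind the wave,
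since it could form a shock. This was achieved for \eqref{EP} by Rousset and Sun
\cite{RS}, whose proof is the only one we know. Our purpose is to give a simpler
one. No result of \cite{RS} is used.

\subsection{Existence of line solitary waves}
Put $K=P'(1)$, $V=\sqrt{1+K}$ and $c=V+\ep^2$. A solitary wave of speed $c$, with
density $\rho_c=1+n_c$ and velocity $u_c$, solves
\begin{equation}\label{profile}
cn_c=\rho_cu_c,\qquad cu_c=\tfrac12u_c^2+h(\rho_c)+\phi_c,\qquad
\phi_c''=e^{\phi_c}-\rho_c .
\end{equation}
The first two equations give $n_c$ and $u_c$ in terms of $\phi_c$. The third one
then becomes $f''=2Vf-VC(V)f^2+O(\ep^2f)$ for $f(x)=\ep^{-2}\phi_c(x/\ep)$, where
$C(V)=V+P''(1)/(2V)$. We assume $C(V)\ne0$, as the existence of these waves
requires. The even homoclinic orbit of this planar Hamiltonian system persists for
small $\ep$, and the exponents of the saddle are close to $\pm\sqrt{2V}$. This
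gives the waves of \cite{BK1,RS}. They are even, and
\begin{equation}\label{kdv}
\ep^{-2}\phi_c(x/\ep)=\frac{3}{C(V)}\sech^2\big(\sqrt{V/2}\,x\big)+O(\ep^2e^{-|x|}),
\qquad |\p_x^j(n_c,u_c,\phi_c)|\le C_j\ep^{2+j}e^{-\ep|x|}.
\end{equation}
They depend smoothly on $c$, with
$\p_x^j\p_c(n_c,u_c,\phi_c)=O_\ep(e^{-\ep|x|})$. We set
$\psi_c(x)=-\int_x^\infty u_c$ and $Q=(n_c,\psi_c)$.

\subsection{Main result}

\begin{thm}\label{main}
There is $\ep_0>0$ such that, for each $0<\ep\le\ep_0$, there is $\delta_0>0$ with
the following property. Let
$(n^i,\na\psi^i)|_{t=0}=(n_c,\na\psi_c)+(n_0,\na\psi_0)$, where
\[
\delta:=\|(n_0,\na\psi_0)\|_{H^{12}\cap\dot H^{-1}\cap W^{7,1}}
+\|e^{\ep x/4}(n_0,\na\psi_0)\|_{H^{12}\cap L^1_yL^2_x}\le\delta_0 .
\]
Then \eqref{EP} has a unique global solution whose density and velocity differ
from those of the travelling wave by an element of $C([0,\infty);H^{12})$.
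Moreover, there is $\gamma\in C^{11}([0,\infty)\times\R^2)$ such that, for
$t\ge0$ and $\iota=\frac1{100}$,
\begin{gather*}
\big\|(n^i,\na\psi^i)(t)-\big(n_c(x-ct-\gamma),\na[\psi_c(x-ct-\gamma)]\big)
\big\|_{W^{1,\infty}}\les\delta(1+t)^{-1-\iota},\\
\|\gamma(t)\|_{L^\infty}\les\delta(1+t)^{-3/4},\qquad
\|\na_{t,y}\gamma(t)\|_{L^\infty}\les\delta(1+t)^{-5/4}.
\end{gather*}
\end{thm}

This contains \cite[Theorem 1.2]{RS}. The norm of the data used there dominates
ours, and the modulated speed $c(t,y)$ of that statement can be taken to be
constant. Note that $\delta_0$ and the implicit constants depend on $\ep$, as they
do in the proof in \cite{RS}.

\subsection{Transverse linear asymptotic stability}
From now on we work in the moving frame $z=x-ct$. With $d_c=c-u_c$ and
$J=(e^{\phi_c}-\Delta)^{-1}$, the linearization of \eqref{EP} at $Q$ is
\[
L(n,\psi)=\big(\p_z(d_cn)-\dv(\rho_c\na\psi),\ d_c\p_z\psi-h'(\rho_c)n-Jn\big).
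\]
Let $a=\hat a\ep$, where $\hat a\in(0,\frac1{18}]$ is a small constant depending
only on $P$. For $1\le r\le2$ define
\[
\|f\|_{m,r}=\Big(\sum_{j\in\mathbb Z^2}\|f\|^r_{H^m(\R\times(j+[0,1]^2))}\Big)^{1/r},
\qquad
\|(n,\psi)\|_{X^{m,r}}=\|e^{az}n\|_{m,r}+\|e^{az}\psi\|_{m+1,r}.
\]
By Hardy's inequality in $z$, the last norm is equivalent to
$\|e^{az}(n,\na\psi)\|_{m,r}$. We write $X^m=X^{m,2}$, and $Y^m$ for the same space
on the line. At transverse frequency $\zeta$, the operator $L$ reduces to an
operator $L(\eta)$ on $Y^0$ that depends only on $\eta=|\zeta|$.

\begin{thm}\label{linear}
For each small $\ep$ there are $\eta_0,\nu_1,\nu_2>0$ such that the following holds.

\emph{(i)} For $\eta\le\eta_0$, the operator $L(\eta)$ has a spectral projection
$\Pi(\eta)=g_1(\eta)\otimes\ell_1(\eta)+g_2(\eta)\otimes\ell_2(\eta)$ of rank two.
The vectors $g_j\in\bigcap_mY^m$ and the dual forms $\ell_j\in(Y^0)^*$ are real and
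analytic in $\eta^2$. We have $g_1(0)=-Q'$ and $g_2(0)=\p_cQ$, and $\ell_2(0)$ is a
multiple of
\[
\ell(n,\psi)=\int_\R(u_cn+n_c\p_z\psi)\,dz .
\]
The matrix $M(\eta)$ of $L(\eta)$ in the basis $(g_1,g_2)$ equals
$\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)+O(\eta^2)$, and its
eigenvalues are $\lambda_\pm(\eta)=\pm i\nu_1\eta-\nu_2\eta^2+O(\eta^3)$.

\emph{(ii)} Fix a radial function $\chi\in C_c^\infty(\{|\zeta|<\eta_0\})$ equal to
$1$ near $0$. Then the norm of $e^{tL}(1-\chi\Pi)(D_y)$ on each $X^{m,r}$ decays
exponentially as $t\to\infty$.
\end{thm}

Unlike \cite[Theorem 1.3]{RS}, this statement does not track how the decay rate
depends on $\ep$. That information is not needed for Theorem \ref{main}.

\subsection{Main difficulties and outline of the proofs}
We keep two ideas of \cite{RS}. Decay in the weighted space allows every term that
contains the wave to be treated as a source for the constant coefficient equation.
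The weight also damps high frequencies, which prevents a loss of derivatives
(compare \cite{MZ}). The simplifications are as follows.

\begin{itemize}
\item \textbf{One modulation parameter.} We only shift the wave, as is done for
dissipative waves \cite{Go,JZ}. The shift is a diffusion wave in the sense of
\cite{HZ} and concentrates near the circle $|y|=\nu_1t$. We therefore measure it in
$L^r$ spaces and avoid weights in $y$. The quadratic terms that are not integrable
in time cancel by parity.

\item \textbf{Local smoothing.} The source is localized near the supersonic plane
$z=0$. By the local smoothing argument of \cite{KPV}, only its $L^2$ norm in time
matters. Hence the $\dot H^{-1}$ norm of the radiation grows at most like
$\sqrt{\log t}$, and the normal form of \cite{GP} applies in one step. We need
neither the curl corrector nor the vector fields and two-tier estimates of
\cite{RS}, and we estimate the perturbation itself rather than its gradient.

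\item \textbf{One energy inequality for the linear problem.} Weighted energy
estimates are used in several frequency regions in \cite{PS,RS}. Here a single
inequality disposes of everything outside the KP-II regime. In that regime the
eigenvalue problem is a regular perturbation of an explicitly solvable ODE, and we
compare Evans functions, as was done on the line in \cite{HS,BK2}.
\end{itemize}

\subsection*{Organization of the paper}
Sections \ref{s-mod}--\ref{s-decay} contain the a priori estimates, and Section
\ref{s-end} concludes the proof of Theorem \ref{main}. Theorem \ref{linear} is
proved independently in Section \ref{s-lin}. Two estimates with constant
coefficients are proved in the appendix.

\subsection*{Notation}
The Fourier variable is $k=(\xi,\zeta)$, and $\be$ is the unit vector of the $z$
axis. The Littlewood--Paley projection to $|k|\sim\lambda\in2^{\mathbb Z}$ is
$P_\lambda$. We set
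\[
I=(1-\Delta)^{-1},\qquad \sigma=(K+\jb k^{-2})^{1/2},\qquad p=|k|\sigma,\qquad
\omega=c\xi+p,
\]
and identify symbols with multipliers. As a function of $|k|$, the symbol $p$
satisfies
\begin{equation}\label{pprime}
\sigma p'=K+\jb k^{-4},\qquad K/V\le p'\le\sigma\le V<c .
\end{equation}
We write $\|\cdot\|_r$ for the $L^r$ norm, and
$\|f\|_{H^m_\theta}=\|e^{\theta z}f\|_{H^m}$. The norm
$|f|_{m,r}=\|\cosh(az)f\|_{m,r}$ controls the norms of $W^{m,r}$ and $L^r_yL^1_z$.
Three exponents are fixed:
\[
\mu=\tfrac{51}{50},\qquad\vartheta=\tfrac1{1000},\qquad
q=\tfrac{18}7,\quad\text{so that}\quad\tfrac12+\tfrac1q+\tfrac19=1 .
\]

We use three standard facts throughout.
\begin{itemize}
\item Moser's product, composition and commutator inequalities \cite[Ch.~2]{Ma}
hold on unit cubes, and hence in all the norms above.
\item The kernels of $I$ and $J$ decay exponentially, so these operators gain two
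derivatives in those norms. For small densities the Poisson equation is solved by
iteration, with the same gain. We denote its solution by $\phi[n]$.
\item If $\gamma(y)$ is small in $L^\infty$ and has its spectrum in a fixed ball,
then the substitution $z\mapsto z+\gamma$ is bounded in those norms.
\end{itemize}

\section{Decomposition of the solution and decay of the modulation}\label{s-mod}

\subsection{Choice of the shift}
Write \eqref{EP} in the moving frame as $\p_t\Psi=\mathcal F(\Psi)$, with
$\Psi=(n^i,\psi^i)$, and normalize $\psi_0$ so that it lies in $L^2$. The system for
$(n^i,\na\psi^i)$ is symmetric hyperbolic up to the smoothing term $\na\phi[n^i]$.
It therefore has a unique local solution with $\Psi-Q\in C_t(H^{12}\times H^{13})$.
This solution continues as long as $n^i$ is small and the Lipschitz norm is bounded
\cite[Ch.~2]{Ma}. Energy estimates with truncated weights give
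$\Psi-Q\in C_tX^{12}$, and $n^i-n_c\in C_t\dot H^{-1}$ because $\p_tn^i$ is a
divergence.

Given $\gamma(t,y)$, write $\tilde f(z,y)=f(z+\gamma,y)$. Write also
$n_\gamma=n_c(z-\gamma)$, and similarly for the other profiles. We set
\[
W=(n,\psi)=\Psi-Q_\gamma,\qquad u=\na\psi,\qquad
U=\tilde W=\tilde\Psi-Q,\qquad w=U-\gamma Q' .
\]
We determine $\gamma$ by the first of the following relations, and define $b$ and
$v$ by the other two:
\begin{equation}\label{defgamma}
\gamma=(\chi\ell_1)(D_y)w,\qquad b=(\chi\ell_2)(D_y)w,\qquad v=(\na\gamma,b).
\end{equation}
The first relation is a fixed point problem among $L^2$ functions with spectrum in
$\{|\zeta|\le\eta_0\}$. The derivative of its right side is
$\dot\gamma\mapsto\chi\ell_1(\dot\gamma\,\p_zU)$, which has norm $O(\|U\|_{X^3})$.
Hence there is a solution at $t=0$ with $\|\gamma(0)\|_2\les\delta$. By the implicit
function theorem it continues as a $C^{11}$ function of $t$, as long as
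$\|U\|_{X^3}$ is small and $\|\gamma_t\|_2$ is bounded.

The radiation will be described by $\beta=\beta[W]=\sigma|D|^{-1}n-i\psi$. Thus $n$
and $u$ are obtained from $|D|\beta$ and its conjugate by multipliers of order zero.
With $\|f\|_Z=\sup_\lambda\lambda^{1/3}\jb\lambda^{7/6}\|P_\lambda f\|_9$, our
bootstrap quantity is
\begin{align*}
\cN=\delta+\sup_{0\le t\le T}\Big\{&\jt^{\frac12}\big(\|W\|_{X^{12}}+\|(\gamma_t,v)\|_2\big)
+\jt\big(\|U-b\,\p_cQ\|_{X^9}+\|\na v\|_2\big)\\
&+\jt^{\frac34}\|\gamma\|_\infty+\jt^{\frac54}\|(\gamma_t,v)\|_\infty
+\jt^{-\vartheta}\|\beta\|_{H^{13}}+\jt^\mu\big\||D|\beta\big\|_Z\Big\}.
\end{align*}
In Sections \ref{s-mod}--\ref{s-decay} we assume that $\cN$ is small, and we bound
each term by a constant times
\[
\delta_1:=\delta+\cN^2 .
\]
Bernstein's inequality gives $\|P_\lambda|D|\beta\|_\infty\les
\cN\min(\lambda^{5/2}\jt^\vartheta,\jb\lambda^{-7/6}\jt^{-\mu})$. Summing over
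$\lambda$ costs a logarithm, so
\begin{equation}\label{lip}
\|(n,u)\|_{W^{1,\infty}}\les\cN\jt^{-1-\iota},\qquad
\|(n,u)\|_{H^{12}}\les\cN\jt^{\vartheta}.
\end{equation}

\subsection{The nonlinearity}
In the shifted variable, $\p_t$ becomes $\p_t-\gamma_t\p_z$ and $\na_y$ becomes
$\na_y-\na\gamma\,\p_z$. Denote the perturbations of the potential and of the
velocity by
\[
\check\phi=\tilde\phi-\phi_c,\qquad
\check u=(\p_z\tilde\psi,\check u_\perp),\qquad
\check u_\perp=\na_y\tilde\psi-(u_c+\p_z\tilde\psi)\na\gamma .
\]
Since $-L(\gamma Q')=(\rho_cu_c\Delta\gamma,J(\phi_c'\Delta\gamma))$, the system
takes the form
\begin{equation}\label{eqw}
\p_tw=Lw+N,\qquad N=(N_1,N_2),\qquad
\check\phi=J(\tilde n-\phi_c'\Delta\gamma+N_3),
\end{equation}
where
\begin{align*}
N_1&=\p_z\big(\gamma_t\tilde n-\tilde n\p_z\tilde\psi
+(\rho_c+\tilde n)\na\gamma\cdot\check u_\perp\big)
-\dv_y\big(\tilde n\check u_\perp-\rho_c\p_z\tilde\psi\,\na\gamma\big),\\
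N_2&=\gamma_t\p_z\tilde\psi-\tfrac12|\check u|^2
-\big(h(\rho_c+\tilde n)-h(\rho_c)-h'(\rho_c)\tilde n\big)-JN_3,\\
N_3&=|\na\gamma|^2\p_z^2(\phi_c+\check\phi)-e^{\phi_c}(e^{\check\phi}-1-\check\phi)
-\big(2\na\gamma\cdot\na_y+\Delta\gamma\big)\p_z\check\phi .
\end{align*}

\begin{lem}\label{lemN}
We have
\[
\jt^{\frac32}\|N\|_{X^9}+\jt^{1-\vartheta}\|N\|_{X^{5,1}}
+\jt^{\frac{11}{10}}\|N\|_{X^{5,9/8}}+\jt^{\frac32}\|\ell(N)\|_{L^1_y}\les\cN^2 .
\]
\end{lem}

\begin{proof}
The expression $N$ is at least quadratic in $(\gamma_t,\na\gamma)$ and in the fields
$F=(\tilde n,\check u,\check\phi)$. Each term without a field contains a localized
profile. We have $\|F\|_{H^{12}_a}\les\cN\jt^{-1/2}$ and
$\|F\|_\infty\les\cN\jt^{-1-\iota}$, so Moser's inequalities give the first bound.

By the definition of $\cN$ and by \eqref{eqw}, we can write $F=F_0+F_1$, where
\[
F_0=\big(b\,\p_cn_c,\ (b\,\p_cu_c,-u_c\na\gamma),\ J(b\,\p_cn_c)\big),\qquad
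\|F_1\|_{H^9_a}+\|\na_yF\|_{H^8_a}\les\cN\jt^{-1}.
\]
The part $F_0$ is localized in $z$, and $\|F_1\|_{H^9}\les\cN\jt^\vartheta$.
Interpolating the weights, we get $\|F\|_{H^9_{a/2}}^2\les\cN^2\jt^{-1+\vartheta}$.
Hence, by Cauchy--Schwarz,
\[
\|N\|_{X^{5,1}}\les\|F\|^2_{H^9_{a/2}}+\|F\|_{H^9_a}^2+\|(\gamma_t,\na\gamma)\|_2^2
\les\cN^2\jt^{-1+\vartheta}.
\]
The third bound follows from the first two by H\"older's inequality.

For the last bound, write $\ell(N)=\int(u_cN_1-n_c'N_2)\,dz$. The profiles in this
integral are $O(e^{-\ep|z|})$, so each field may be measured in $H^m_a$. The last
group of terms in $N_1$ and the last group in $N_3$ contain $\na_yF$ or
$\na^2\gamma$, so they contribute $O(\cN^2\jt^{-3/2})$. In the other terms, replacing
$F$ by $F_0$ makes an error of the same size. Now $F_0$, $\gamma_t$, $\na\gamma$ and
the profiles are even in $z$, and $J$ preserves parity. After the replacement, $N_1$
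is therefore odd and $N_2$ is even, and the integral vanishes.
\end{proof}

\subsection{Decay of the modulation}
Let $f_j=\chi\ell_jN$, $f=(f_1,f_2)$ and $w^s=(1-\chi\Pi)w$. From \eqref{defgamma}
and \eqref{eqw},
\begin{equation}\label{mod}
\p_t(\gamma,b)=M(D_y)(\gamma,b)+f,\qquad
U=(g_1(D_y)+Q')\gamma+g_2(D_y)b+w^s .
\end{equation}
The first column of $M$ is $O(\eta^2)$, and so is $g_1+Q'$. Hence $\gamma_t-f_1$ and
$U-w^s$ are smooth multipliers applied to $v$. Moreover
\begin{equation}\label{eqv}
\p_tv=\mathbf M(D_y)v+(\na f_1,f_2),\qquad \mathbf M\in C_c^\infty,\quad\mathbf M(0)=0 .
\end{equation}

\begin{prop}\label{propmod}
We have
\begin{gather}
\|w^s\|_{X^9}+\|f\|_2\les\delta_1\jt^{-\frac32},\qquad
\|w^s\|_{X^{5,9/8}}+\|f\|_{9/8}\les\delta_1\jt^{-\frac{11}{10}},\label{ws}\\
\|v\|_r\les\delta_1\jt^{\frac3{2r}-\frac54}\quad(2\le r\le\infty),\qquad
\|\na^jv\|_2\les\delta_1\jt^{-\frac{j+1}2}\quad(j=1,2),\label{v1}\\
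\|\gamma\|_\infty\les\delta_1\jt^{-\frac34},\qquad
\|\gamma\|_q\les\delta_1\jt^{-\frac16},\qquad
\big\||D_y|^{\frac{20}9}v\big\|_{9/8}\les\delta_1\jt^{-\frac{37}{36}}.\label{v2}
\end{gather}
Consequently, by \eqref{mod}, $\gamma_t$ obeys the same $L^r$ bounds as $v$, and
$\|U-b\,\p_cQ\|_{X^9}\les\delta_1\jt^{-1}$.
\end{prop}

\begin{proof}
\emph{The data.} Sobolev's embedding on cubes gives
$\|(n_0,\na\psi_0)\|_{5,1}\les\delta$. By H\"older's inequality,
$\|e^{az}\cdot\|_{5,9/8}\les\|\cdot\|_{5,1}^{7/9}\|e^{9az/2}\cdot\|_{5,2}^{2/9}$, and
we have $9a/2\le\ep/4$. Now $w(0)$ is the shift of $(n_0,\psi_0)$ plus a localized
term of size $\gamma(0)^2$. It is therefore $O(\delta)$ in $X^{12}$, in $X^{5,9/8}$
and in $L^1_yY^0$. In particular $\|(\gamma,b)(0)\|_1\les\delta$. Duhamel's formula,
Theorem \ref{linear}(ii) and Lemma \ref{lemN} now give \eqref{ws}.

\emph{The kernel.} In the unknowns $(|D_y|\gamma,b)$, the matrix $M$ becomes $\eta$
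times a smooth matrix whose eigenvalues at $\eta=0$ are $\pm i\nu_1$. For small
$\eta_0$, the propagator is thus a combination of $e^{t\lambda_\pm(\eta)}$ with
coefficients that are symbols of order zero.

By stationary phase, the kernel of $e^{\pm i\nu_1t|\zeta|}$ localized to
$|\zeta|\sim\lambda$ is bounded by a constant times
$\lambda^2\jb{\lambda t}^{-1/2}\jb{\lambda(|y|-\nu_1t)}^{-3}$. Its $L^r$ norm is
therefore $O(\lambda^{2-2/r}\jb{\lambda t}^{1/r-1/2})$. On the same annulus, the
remaining factor $e^{t(\lambda_\pm\mp i\nu_1\eta)}$ has a kernel with $L^1$ norm
$O(e^{-\kappa\lambda^2t})$ for some $\kappa>0$. We sum over $\lambda\les1$. The
propagator multiplied by a symbol of order $j$ then has a kernel with $L^r$ norm
\begin{equation}\label{kernel}
O(\jt^{-e(j,r)}),\qquad e(j,r)=\tfrac54+\tfrac j2-\tfrac3{2r},\qquad
\text{provided that } j>\max\big(\tfrac2r-2,\tfrac1r-\tfrac32\big).
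\end{equation}
The rates claimed in \eqref{v1} and \eqref{v2} are exactly these, with $j=-1$ for
$\gamma$. All of them satisfy $0<e\le\frac32$.

\emph{The source.} Since $\ell_2(\eta)-\ell_2(0)=O(\eta^2)$, we can write
$(|D_y|f_1,f_2)=f^0+|D_y|f^1$, where $f^0$ is a multiple of $(0,\chi\ell(N))$. By
Lemma \ref{lemN},
\[
\jt^{\frac32}\big(\|f^0\|_1+\|f^1\|_2\big)+\jt^{1-\vartheta}\|f^1\|_1
+\jt^{\frac{11}{10}}\|f^1\|_{9/8}\les\cN^2 .
\]
By \eqref{kernel}, the data and $f^0$ contribute $O(\delta_1\jt^{-e})$ to Duhamel's
formula. The term $f^1(s)$ with $s\le t/2$ contributes
$O(\cN^2\jt^{-e-1/2+\vartheta})$.

It remains to treat $f^1(s)$ for $s\ge t/2$. If $r\ge2$, we use the $L^2\to L^r$
bound $\jb{t-s}^{-1-j/2+1/r}$, which follows from the Hausdorff--Young inequality. Its
integral times $\jt^{-3/2}$ is $O(\jt^{-e})$ in each case. If
$(j,r)=(\frac{20}9,\frac98)$, we use the $L^1$ norm of the kernel. Since
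$e(\frac{29}9,1)>1$, the contribution is $O(\cN^2\jt^{-11/10})$.
\end{proof}

\section{Energy estimates}\label{s-energy}

We return to the unshifted variable. By \eqref{profile}, $W$ solves the system near
the constant state with a source $G=(G',G'')$:
\begin{equation}\label{eqW}
\begin{aligned}
\p_tW&=\mathcal F(W)+(\dv G',G''),\\
G'&=\gamma_tn_\gamma\be-(1+n_\gamma)\na_y\psi_\gamma-n\na\psi_\gamma-n_\gamma u,\\
G''&=\gamma_tu_\gamma-\tfrac12|\na_y\psi_\gamma|^2-\na\psi_\gamma\cdot u
-\big[h(1+n_\gamma+n)-h(1+n_\gamma)-h(1+n)\big]-\phi^\sharp .
\end{aligned}
\end{equation}
Here $\phi^\sharp=\phi[n_\gamma+n]-\phi_\gamma-\phi[n]$ satisfies
\begin{equation}\label{sharp}
-\Delta\phi^\sharp+e^{\phi_\gamma+\phi[n]}(e^{\phi^\sharp}-1)
=\Delta_y\phi_\gamma-(e^{\phi_\gamma}-1)(e^{\phi[n]}-1).
\end{equation}
The right side is localized. By \eqref{lip} and interpolation, $\phi[n]$ is $O(\cN)$
in $H^{12}$ on each unit cube. Hence
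$\|\cosh(2az)\phi^\sharp\|_{H^{13}}\les\|n\|_{H^{11}_a}+\|\na\gamma\|_2$, and $G$
decays as $z\to-\infty$ as well as $z\to+\infty$.

\begin{prop}\label{propenergy}
We have $\|W\|_{X^{12}}\les\delta_1\jt^{-1/2}$ and
$\|(n,u)\|_{H^{12}}\les\delta_1\sqrt{\log(2+t)}$.
\end{prop}

\begin{proof}
Put $\rho=1+n_\gamma+n$ and $\mathbf a=\na\psi_\gamma+u-c\be$. Then \eqref{eqW} reads
\[
(\p_t+\mathbf a\cdot\na)n+\rho\dv u=r_1,\qquad
(\p_t+\mathbf a\cdot\na)u+h'(\rho)\na n+\na In=r_2-\na(\phi^\sharp+\phi[n]-In),
\]
where
\begin{align*}
r_1&=\dv\big(\gamma_tn_\gamma\be-(1+n_\gamma)\na_y\psi_\gamma\big)
-n\Delta\psi_\gamma-u\cdot\na n_\gamma,\\
r_2&=\na\big(\gamma_tu_\gamma-\tfrac12|\na_y\psi_\gamma|^2\big)
-(u\cdot\na)\na\psi_\gamma-\big(h'(\rho)-h'(1+n_\gamma)\big)\na n_\gamma .
\end{align*}
For $\theta\in\{0,a\}$, consider
\[
E_\theta=\sum_{|\alpha|\le12}\int e^{2\theta z}e_\alpha,\qquad
e_\alpha=h'(\rho)|\p^\alpha n|^2+\rho|\p^\alpha u|^2 .
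\]
The flux of $e_\alpha$ in the $z$ direction is
\[
\mathbf a_1e_\alpha+2P'(\rho)\,\p^\alpha n\,\p^\alpha u_1
\le\big(\mathbf a_1+\sqrt{P'(\rho)}\big)e_\alpha\le-\kappa e_\alpha,
\qquad\kappa=\tfrac12(V-\sqrt K)>0 .
\]
The local errors are the commutators, the terms with derivatives of the symmetrizer,
and $\p^\alpha r_j$. On a unit cube $B$ at position $z$, their $L^2$ norm is at most
\[
C\big(\ep^2e^{-\ep|z|}+\|(n,u)\|_{W^{1,\infty}}\big)\|(n,u)\|_{H^{12}(B)}
+Ce^{-\ep|z|}\|(\gamma_t,\na\gamma)\|_{H^{13}(B)},
\]
with $C$ independent of $\ep$.

Let $\theta=a$. The electric terms are of lower order, so
\[
E_a'+2\kappa aE_a\le(C\ep^2+C_\ep\cN)E_a
+C_\ep\big(\|W\|_{X^{11}}+\|(\gamma_t,\na\gamma)\|_2\big)E_a^{1/2}.
\]
The first term on the right is absorbed because $\ep^2\ll a$. We interpolate $X^{11}$
between $X^0$ and $X^{12}$ and use Proposition \ref{propmod}. This gives
$E_a'+\kappa aE_a\les\delta_1^2\jt^{-1}$, which proves the first bound.

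Let $\theta=0$. Only one term is neither cubic nor localized. Since
$\dv u=-(\p_t-c\p_z)n+\dv(G'-nu)$, this term equals
\[
-2\jb{\p^\alpha u,\na I\p^\alpha n}
=-\tfrac d{dt}\jb{I\p^\alpha n,\p^\alpha n}
-2\jb{\p^\alpha(G'-nu),\na I\p^\alpha n}.
\]
Therefore $E=E_0+\sum_\alpha\jb{I\p^\alpha n,\p^\alpha n}$ satisfies
\[
E'\les\|(n,u)\|_{W^{1,\infty}}E+\|W\|_{X^{12}}^2+\|(\gamma_t,\na\gamma)\|_2^2
\les\cN\jt^{-1-\iota}E+\delta_1^2\jt^{-1},
\]
and Gr\"onwall's lemma gives the second bound.
\end{proof}

\section{Time decay estimates}\label{s-decay}

The aim of this section is the following result.

\begin{prop}\label{propdecay}
We have $\|\beta\|_2\les\delta_1\sqrt{\log(2+t)}$ and
$\big\||D|\beta\big\|_Z\les\delta_1\jt^{-\mu}$.
\end{prop}

For a pair $F=(F',F'')$, put $\cR F=\sigma|D|^{-1}\dv F'-iF''$. This is a multiplier
of order zero. Expanding $\mathcal F$ at $0$ turns \eqref{eqW} into
\begin{equation}\label{eqbeta}
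(\p_t-i\omega)\beta=\cR\big(G+\cQ(W,W)+\cC\big).
\end{equation}
Here $\cQ$ is the symmetric bilinear form with
\[
\cQ(W,W)=-\big(nu,\ \tfrac12|u|^2+\tfrac12h''(1)n^2-\tfrac12I(In)^2\big),
\]
and $\cC$ collects the terms of order at least three in $h(1+n)+\phi[n]$. By
\eqref{lip},
\begin{equation}\label{QC}
\|\cQ(W,W)+\cC\|_{H^{12}}\les\cN^2\jt^{-1-\iota+\vartheta},\qquad
\|\cQ(W,W)+\cC\|_1\les\cN^2\jt^{2\vartheta}.
\end{equation}

\subsection{The $L^2$ bound}
By \eqref{pprime}, $\p_\xi\omega\ge c-V>0$. The change of variable $\xi\mapsto\omega$
and Plancherel's theorem give
$\sup_z\|e^{it\omega}f\|_{L^2_{t,y}}\les\|f\|_2$. By duality,
\[
\Big\|\int_0^te^{-is\omega}G\,ds\Big\|_2\les\|G\|_{L^1_zL^2_{s,y}}
\les\Big(\int_0^t|G|_{0,2}^2\,ds\Big)^{1/2}\les\delta_1\sqrt{\log(2+t)},
\]
since $|G|_{0,2}\les\|W\|_{X^{12}}+\|(\gamma_t,\na\gamma)\|_2\les\delta_1\jt^{-1/2}$.
The other terms in \eqref{eqbeta} are integrable in time by \eqref{QC}. This proves
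the first bound of Proposition \ref{propdecay}.

\subsection{The contribution of the source}
Lemma \ref{disp} gives
\begin{equation}\label{Zdisp}
\|e^{it\omega}f\|_Z\les\jt^{-\frac{28}{27}}
\sup_\lambda\,(\lambda^{\frac{10}9}+\lambda^4)\|P_\lambda f\|_{9/8}.
\end{equation}
Since $\|(n,u)(0)\|_{W^{4,9/8}}\les\delta$, the free evolution of $|D|\beta(0)$ obeys
the required bound. We say that $F$ is \emph{negligible} if
$\|F\|_{W^{5,9/8}}\les\delta_1\jt^{-\mu}$. As $1<\mu<\frac{28}{27}$, a negligible term
in \eqref{eqbeta} contributes $O(\delta_1\jt^{-\mu})$ to $\||D|\beta\|_Z$.

The source $G$ is not negligible, but its main part is explicit. Let
$\cA(n,\psi)=(\na\psi-cn\be,\ \sigma^2n-c\p_z\psi)$, so that
$-i\omega\beta[W]=\cR\cA(W)$.

\begin{lem}\label{source}
There is a matrix $\Gamma(z,\zeta)$, with
$\cosh(az)\Gamma\in C_c^\infty(\R^2_\zeta;H^m(\R_z))$ for every $m$, such that
$G=G_1+G_2+G_3$, where
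\[
G_1=\Gamma(z,D_y)v,\qquad G_2=\big(\Gamma(z-\gamma,0)-\Gamma(z,0)\big)v,
\]
and $G_3$ is negligible. Moreover,
\begin{equation}\label{Gmain}
\big|G-b\,\cA(\p_cQ)-(\rho_cu_c\na_y\gamma,0)\big|_{9,2}\les\delta_1\jt^{-1}.
\end{equation}
\end{lem}

\begin{proof}
By \eqref{eqW} and \eqref{sharp}, the part of $\tilde G$ that is linear in
$(\gamma_t,\na\gamma,U)$ is
\[
\Big(\gamma_tn_c\be+\rho_cu_c\na_y\gamma-u_c\tilde n\be-n_c\na\tilde\psi,\ \
\gamma_tu_c-u_c\p_z\tilde\psi-(h'(\rho_c)-K)\tilde n
+J\big(\phi_c'\Delta\gamma+(e^{\phi_c}-1)I\tilde n\big)\Big).
\]
Each remaining term is at least quadratic and contains a localized factor, which is
either a profile or $\tilde\phi^\sharp$. As in Lemma \ref{lemN}, these terms are
$O(\cN^2\jt^{-3/2})$ in $|\cdot|_{9,2}$ and $O(\cN^2\jt^{-1+\vartheta})$ in
$|\cdot|_{5,1}$. In the linear part we substitute for $\gamma_t$ and $U$ from
\eqref{mod}, and we use \eqref{ws}. This gives
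\[
\tilde G=\Gamma(z,D_y)v+G^r,\qquad
\jt^{\frac32}|G^r|_{9,2}+\jt^{\frac{11}{10}}|G^r|_{5,9/8}\les\delta_1 .
\]
Let $G_4=(\Gamma(z,D_y)-\Gamma(z,0))v$, so that $|G_4|_{m,2}\les\|\na v\|_2$. Then
\[
G_3=G^r(z-\gamma)+G_4(z-\gamma)-G_4(z).
\]
This is negligible, because $\|\gamma\|_q\|\na v\|_2\les\delta_1\jt^{-7/6}$. We also
obtain $|G-\Gamma(z,0)v|_{9,2}\les\delta_1\jt^{-1}$.

Finally, $\Gamma(z,0)v$ is found by putting $\gamma_t=b$ and $U=b\,\p_cQ$ in the linear
part, with $b$ and $\na\gamma$ constant. The derivative of \eqref{profile} with respect
to $c$ shows that the result is $b\,\cA(\p_cQ)+(\rho_cu_c\na_y\gamma,0)$.
\end{proof}

The terms $G_1$ and $G_2$ vary slowly in $t$ and $y$. The next lemma shows that such
sources radiate little, because the wave is supersonic.

\begin{lem}\label{wake}
Let $\p_tF=\mathbf M(D_y)F+H$, where $\mathbf M\in C_c^\infty$ is a matrix with
$\mathbf M(0)=0$. Assume that for every $m$ we have $|F(0)|_{m,9/8}\les\delta_1$ and
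\[
\|F\|_{W^{m,9}}+|H|_{m,9/8}+\big||D_y|^{\frac{20}9}F\big|_{m,9/8}\les\delta_1\jt^{-\mu}.
\]
Then $\big\|\int_0^te^{i(t-s)\omega}|D|F\,ds\big\|_Z\les\delta_1\jt^{-\mu}$.
\end{lem}

\begin{proof}
Let $\Xi(k)$ be smooth and homogeneous of degree zero, equal to $1$ near the $\xi$
axis, and supported in a narrow cone around it. On the support of $1-\Xi$ we have
$|\zeta|\sim|k|$. Bernstein's inequality in $z$ then gives
\[
\big\|P_\lambda(1-\Xi)|D|F\big\|_{9/8}\les
\lambda^{1-\frac{20}9+\frac19}\jb\lambda^{-4}\big||D_y|^{\frac{20}9}F\big|_{4,9/8}.
\]
The power of $\lambda$ is $-\frac{10}9$, so \eqref{Zdisp} handles this part.

If the cone is narrow enough, then $|\omega|\ge\frac12(c-V)|\xi|$ and
$|\mathbf M(\zeta)|\le\frac12|\omega|$ on the support of $\Xi$. Put
$T=\Xi\,|k|\,(\mathbf M-i\omega)^{-1}$. The kernel of $P_\lambda T$ has $L^1$ norm
$O(\jb\lambda^4)$, and
\[
\int_0^te^{i(t-s)\omega}\,\Xi|D|F\,ds
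=TF(t)-e^{it\omega}TF(0)-\int_0^te^{i(t-s)\omega}TH\,ds .
\]
The hypotheses and \eqref{Zdisp} bound these three terms.
\end{proof}

For $G_1$, apply the lemma to $F=\Gamma_{ij}(z,D_y)v$, for each entry $\Gamma_{ij}$ of
$\Gamma$. The hypotheses follow from \eqref{eqv} and Proposition \ref{propmod}, since
$\frac{13}{12}$, $\frac{11}{10}$ and $\frac{37}{36}$ all exceed $\mu$. For $G_2$, apply
it with $\mathbf M=0$. Indeed $\|G_2\|_{W^{m,9}}\les\|v\|_9$, and
\[
|\na_{t,y}G_2|_{m,9/8}\les\|\na_{t,y}\gamma\|_2\|v\|_q+\|\gamma\|_q\|\na_{t,y}v\|_2
\les\delta_1\jt^{-7/6}.
\]
Thus $G$ contributes $O(\delta_1\jt^{-\mu})$ to $\||D|\beta\|_Z$.

\subsection{Removal of the bound part}
Before using the normal form, we remove from $W$ the part $b\,\p_cQ$ that travels with
the wave. Since $\p_c\psi_c$ does not vanish at $-\infty$, we truncate it at distance
$\sqrt t$. Take $\chi_0\in C_c^\infty(\R)$ equal to $1$ near $0$, and set
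\[
(m_b,\psi_b)=-b\,\chi_0\big(z\jt^{-1/2}\big)\int_z^\infty\p_c(n_c,u_c),\qquad
n_b=\p_zm_b,\qquad W_b=(n_b,\psi_b).
\]
Let $W_r=W-W_b$, $\beta_r=\beta[W_r]$ and $S=(\p_t-i\omega)\beta_r$.

\begin{lem}\label{bound}
The terms $\cC$ and $\cQ(W,W)-\cQ(W_r,W_r)$ are negligible. Moreover,
\begin{gather}
\jt^{-\vartheta}\|\beta_r\|_{H^{13}}+\jt^\mu\big\||D|\beta_r\big\|_Z\les\cN,\label{br}\\
\|P_\lambda S\|_2\les\cN\jt^{2\vartheta}\jb\lambda^{-7}
\min\big(\lambda^{\frac12},\ \jt^{-\frac34},\ \lambda^{-1}\jt^{-1}\big).\label{S}
\end{gather}
\end{lem}

\begin{proof}
We have $\beta[W_b]=\cR(m_b\be,\psi_b)$, and
\[
\|(m_b,\psi_b)\|_{H^{13}}\les\jt^{\frac14}\|b\|_2\les\cN,\qquad
\|(m_b,\psi_b)\|_{W^{3,9}}\les\jt^{\frac1{18}}\|b\|_9\les\cN\jt^{-\frac{37}{36}} .
\]
This proves \eqref{br}. By Bernstein's inequality and by interpolation with
$\frac1q=\frac57\cdot\frac12+\frac27\cdot\frac19$,
\begin{equation}\label{Lq}
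\|P_\lambda(\beta,\beta_r)\|_q\les\cN\jt^\vartheta\jb\lambda^{-9}
\min\big(\lambda^{\frac13},\lambda^{-\frac8{21}}\jt^{-\frac{2\mu}7}\big),
\qquad\text{hence}\qquad
\|(n,u)\|_{W^{5,q}}\les\cN\jt^{\vartheta-\frac{2\mu}7}.
\end{equation}
Thus $\cC$ is negligible, since
$\|\cC\|_{W^{5,9/8}}\les\|n\|_\infty\|n\|_{H^5}\|n\|_{W^{5,q}}$.

Call $F$ a \emph{tail} if
\[
\|F\|_{L^1_zL^2_y}+\jt^{\frac34}\|F\|_2+\jt\|\na F\|_{H^7}\les\cN .
\]
By \eqref{eqv} and \eqref{v1}, the $L^2$ norms of $b$, $\na_{t,y}b$ and
$\na_y\na_{t,y}b$ are $O(\cN)$ times $\jt^{-1/2}$, $\jt^{-1}$ and $\jt^{-3/2}$
respectively. The cutoff has $L^2_z$ norm $O(\jt^{1/4})$, and each derivative falling
on it gains a factor $\jt^{-1/2}$. Therefore
\begin{equation}\label{tails}
\p_t(m_b,\psi_b)\quad\text{and}\quad
(n_b,\na\psi_b,In_b)-b\,(\p_cn_c,\p_cu_c\be,I\p_cn_c)\quad\text{are tails.}
\end{equation}

The difference $\cQ(W,W)-\cQ(W_r,W_r)$ equals $\cQ(W_b,2W-W_b)$. By \eqref{tails}, it
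consists of products of two kinds, which we measure in $W^{5,9/8}$.
\begin{itemize}
\item A product containing $b$ times a localized profile is bounded by
$\|b\|_q\,\cN\jt^{-1/2}\les\cN^2\jt^{-7/6}$, using the weighted norm of $W$.
\item The product of a tail with $(n,u,In)$ or with another tail is
$O(\cN^2\jt^{-3/4-2\mu/7+\vartheta})$, by \eqref{Lq}.
\end{itemize}
Both kinds are negligible, because
\begin{equation}\label{numer}
\tfrac34+\tfrac{2\mu}7-4\vartheta>\mu .
\end{equation}

Finally,
\[
S=\cR\big(G-\cA(W_b)-\p_t(m_b\be,\psi_b)\big)+\cR\big(\cQ(W,W)+\cC\big).
\]
The second term obeys \eqref{S} by \eqref{QC}. By \eqref{Gmain} and \eqref{tails}, the
first bracket is the sum of a tail and $(\rho_cu_c\na_y\gamma,0)$. Tails obey \eqref{S}
by Bernstein's inequality in $z$. So does
$\cR(\rho_cu_c\na_y\gamma,0)=\sigma|D|^{-1}(\rho_cu_c\Delta\gamma)$, whose dyadic pieces
have $L^2$ norm at most a constant times
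$\cN\lambda^{1/2}\jb\lambda^{-8}\min(\jt^{-1/2},\lambda^{-1}\jt^{-1})$.
\end{proof}

\subsection{The normal form}
It remains to treat $\cR\cQ(W_r,W_r)$. This is a finite sum of terms
$m_0\big(m_1|D|\beta_r^\pm\cdot m_2|D|\beta_r^\pm\big)$, where the $m_j$ are multipliers
of order zero, $\beta_r^+=\beta_r$ and $\beta_r^-=\overline{\beta_r}$. The linear part
$c\xi$ of $\omega$ drops out of the phase, which is
$\Phi=-p(k_1+k_2)\pm p(k_1)\pm p(k_2)$. Let $B$ be the bilinear operator with symbol
\begin{equation}\label{defB}
\frac{|k_1+k_2|\,|k_1|\,|k_2|}{i\Phi}\,m_0(k_1+k_2)\,m_1(k_1)\,m_2(k_2).
\end{equation}
We integrate by parts in time and omit the signs. The contribution to $|D|\beta(t)$ is
\begin{equation}\label{NF}
B(\beta_r,\beta_r)(t)-e^{it\omega}B(\beta_r,\beta_r)(0)
-\int_0^te^{i(t-s)\omega}\big(B(S,\beta_r)+B(\beta_r,S)\big)\,ds .
\end{equation}
We estimate these terms with Lemma \ref{bilinear}. Below, $\lambda$ is the output
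frequency and $\lambda_1,\lambda_2$ are the input frequencies. Splitting the sum at
$\lambda=\jt^{-2\mu/5}$, we deduce from \eqref{Lq} that
\begin{equation}\label{sumq}
\sum_\lambda\jb\lambda^2\|P_\lambda\beta_r\|_q\les\cN\jt^{\vartheta-\frac{2\mu}{15}}.
\end{equation}

\emph{The integral.} By \eqref{Zdisp}, it suffices to show that
\[
(\lambda^{\frac{10}9}+\lambda^4)\sum_{\lambda_1,\lambda_2}
\jb{\lambda_1}^2\jb{\lambda_2}^2\|P_{\lambda_1}S\|_2\|P_{\lambda_2}\beta_r\|_q
\les\cN^2\jt^{-\mu},
\]
where the sum runs over the pairs that can produce the frequency $\lambda$. If
$\lambda_2\gtrsim\lambda$, we use the first two bounds in \eqref{S} and the second bound
in the minimum in \eqref{Lq}. Since $\frac8{21}<\frac{10}9$, we get
$\cN^2\jt^{-3/4-2\mu/7+4\vartheta}$, which suffices by \eqref{numer}. If
$\lambda_2\ll\lambda$, then $\lambda_1\sim\lambda$. The third bound in \eqref{S} and
\eqref{sumq} give $\cN^2\jt^{-1-2\mu/15+3\vartheta}$, which also suffices.

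\emph{The term at time $0$.} We put the lower frequency in $L^q$ and the higher one in
$L^2$. Then \eqref{Zdisp}, \eqref{br} and \eqref{sumq} give the bound
$\cN^2\jt^{-28/27}$.

\emph{The term at time $t$.} By symmetry we may assume $\lambda_1\le\lambda_2$, so that
$\lambda_2\gtrsim\lambda$. For $\lambda\le1$, Bernstein's inequality from $L^2$ to $L^9$
gives
\[
\lambda^{\frac13}\|P_\lambda B(\beta_r,\beta_r)\|_9\les
\lambda^{\frac32}\sum_{\lambda_1}\jb{\lambda_1}^2\|P_{\lambda_1}\beta_r\|_q
\sum_{\lambda_2\gtrsim\lambda}\jb{\lambda_2}^2\|P_{\lambda_2}\beta_r\|_9
\les\cN^2\lambda^{\frac32-\frac43}\jt^{-\mu}.
\]
For $\lambda\ge1$, the last assertion of Lemma \ref{bilinear} gives
\[
\lambda^{\frac32}\|P_\lambda B(\beta_r,\beta_r)\|_9\les
\sum_{\lambda_1}\jb{\lambda_1}^4\|P_{\lambda_1}\beta_r\|_\infty
\sum_{\lambda_2\gtrsim1}\lambda_2^{\frac72}\|P_{\lambda_2}\beta_r\|_9
\les\cN^2\jt^{2\vartheta-\frac{3\mu}5-\frac{3\mu}4}\les\cN^2\jt^{-\mu}.
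\]
Here we used two consequences of \eqref{br}:
\begin{align*}
\|P_\lambda\beta_r\|_\infty&\les\cN\jt^\vartheta
\min(\lambda^{\frac32},\lambda^{-1}\jt^{-\mu})&&\text{for }\lambda\les1,\\
\|P_\lambda\beta_r\|_9&\les\cN\jt^\vartheta
\big(\lambda^{-\frac52}\jt^{-\mu}\big)^{\frac34}\big(\lambda^{-\frac{71}6}\big)^{\frac14}
=\cN\lambda^{-\frac{29}6}\jt^{\vartheta-\frac{3\mu}4}&&\text{for }\lambda\gtrsim1 .
\end{align*}
Hence \eqref{NF} is $O(\cN^2\jt^{-\mu})$ in $Z$, and Proposition \ref{propdecay} is
proved. \qed

\section{Proof of Theorem \ref{main}}\label{s-end}

Fix $\ep$ small enough for Theorem \ref{linear} and Proposition \ref{propenergy}. The
quantity $\cN$ is continuous in $T$ and is $O(\delta)$ at $T=0$. By Propositions
\ref{propmod}, \ref{propenergy} and \ref{propdecay}, we have $\cN\le C(\delta+\cN^2)$ as
long as $\cN$ is small, with $C$ independent of $T$. If $\delta_0$ is small, it follows
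that $\cN\les\delta$ on the whole interval of existence. The continuation criteria of
Section \ref{s-mod} then show that $\Psi$ and $\gamma$ are global. The estimates of the
theorem are \eqref{lip} and the bounds on $\gamma$ contained in $\cN$. \qed

\section{Transverse linear asymptotic stability: proof of Theorem \ref{linear}}
\label{s-lin}

In Sections \ref{ss-en}--\ref{ss-ev}, constants are independent of $\ep$ unless we say
otherwise, and $\|\cdot\|$ is the $L^2$ norm. In this section $\lambda$ and $\mu$ denote
spectral parameters.

\subsection{The energy inequality}\label{ss-en}
Let $(n,\psi)$ solve the linearized equation, and put
$\sw=(\sn,\su)=e^{az}(n,\na\psi)$ with $\su=(\su_1,\su_\perp)$. A subscript $a$ denotes
conjugation by $e^{az}$. For instance, $\na_a=\na-a\be$ and $\p_a=\p_z-a$. Then
\begin{equation}\label{conj}
\p_t\sn=\p_a(d_c\sn)-\na_a\cdot(\rho_c\su),\qquad
\p_t\su=d_c\p_a\su+d_c'\su_1\be-\na_a\big(h'(\rho_c)+J_a\big)\sn .
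\end{equation}
With $H=h'(\rho_c)+I$ and $\varpi=|k|/\jb k$, define
\[
E=\jb{H\sn,\sn}+\jb{\rho_c\su,\su}\sim\|\sw\|^2,\qquad
\cD=\|\sigma\sn-\su_1\|^2+\|\su_\perp\|^2+\|\varpi\sw\|^2+\ep^2\|\sw\|^2 .
\]

\begin{lem}\label{virial}
If $\hat a$ is small, there are $\kappa,C>0$ such that, at every transverse frequency,
\[
E'+\kappa\ep\,\cD\le C\ep^3\|e^{-\ep|z|}\sw\|^2 .
\]
\end{lem}

\begin{proof}
By \eqref{conj},
\[
\tfrac12E'=\Re\Big\{\jb{H\sn,\p_a(d_c\sn)}+\jb{\rho_c\su,d_c\p_a\su+d_c'\su_1\be}
+2a\jb{H\sn,\rho_c\su_1}-\jb{\rho_c\su,\na_a(J_a-I)\sn}\Big\}.
\]
Consider first the terms that contain a profile. The local ones have coefficients
$O(\ep^3e^{-\ep|z|})$ after an integration by parts. In the nonlocal ones, we write
$J_a=I_a-I_a(e^{\phi_c}-1)J_a$. We then move $\na_aI$ or $\na_aI_a$, whose symbols are
$O(\varpi+\ep)$, onto the other factor. Altogether these terms are at most
\begin{equation}\label{err}
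C\ep^2\|e^{-\ep|z|}\sw\|\big(\|\varpi\sw\|+\ep\|\sw\|\big).
\end{equation}

The remaining terms have constant coefficients, and we compute them in Fourier
variables. The symbol of $I_a-I$ is $-2ia\xi\jb k^{-4}+O(a^2\jb k^{-4})$. Since $\su$ is
a conjugated gradient, we have
$\xi\,k\cdot\hat\su=|k|^2\hat\su_1+O(a|k||\hat\su|)$. Also
$\sigma^2-|k|^2\jb k^{-4}=\sigma p'$, by \eqref{pprime}. Hence, up to
$O(a^2(\varpi+a)|\hat\sw|^2)$, the integrand equals
\begin{multline*}
-ac\big(\sigma^2|\hat\sn|^2+|\hat\su|^2\big)
+2a\sigma p'\Re\big(\hat\sn\,\overline{\hat\su_1}\big)\\
=-ap'\big(|\sigma\hat\sn-\hat\su_1|^2+|\hat\su_\perp|^2\big)
-a(c-p')\big(\sigma^2|\hat\sn|^2+|\hat\su|^2\big).
\end{multline*}
Now $c-p'\ge c-\sigma\ge\ep^2+\varpi^2/(2V)$. This absorbs the error when $\hat a$ is
small. We conclude by applying Young's inequality to \eqref{err}.
\end{proof}

\subsection{Reduction to the KP-II regime}\label{ss-red}
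Lemma \ref{virial} has three consequences.

\emph{(a) Large transverse frequencies.} We have
$|\hat\su_\perp|^2=\eta^2|\hat\su|^2/(|k|^2+a^2)$. The integrand of $\cD$ is thus at
least a constant times
\[
\Big(\frac{\eta^2}{|k|^2+a^2}+\min(1,|k|^2+a^2)\Big)|\hat\sw|^2
\ge\min(1,\eta)\,|\hat\sw|^2 .
\]
If $A$ is a large constant and $\eta\ge A\ep^2$, we obtain $E'+\ep^3E\le0$.

\emph{(b) Quasi-compactness.} Let $\eta\le A\ep^2$, and let $\pi$ be the projection to
$|\xi|\le R\ep$, where $R$ is a large constant. Then
$\|(1-\pi)\sw\|\les(R\ep)^{-1}\|\varpi\sw\|$, and therefore
\[
E'+\kappa'\ep^3E\le C\ep^3\|\mathcal K\sw\|^2,\qquad\mathcal K=e^{-\ep|z|}\pi,
\]
for some $\kappa'>0$. The operator $\mathcal K$ is compact. With adjoints taken for the
inner product $E$, the inequality says that
$L(\eta)-\frac C2\ep^3\mathcal K^*\mathcal K$ generates an exponentially decaying
semigroup. A compact perturbation of such a generator generates a quasi-compact semigroup
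\cite[Section V.3]{EN}. This has two consequences. The spectrum of $L(\eta)$ in
$\{\Re\lambda\ge0\}$ consists of finitely many isolated eigenvalues of finite algebraic
multiplicity. Moreover, $e^{tL(\eta)}$ decays exponentially on the complementary spectral
subspace.

\emph{(c) These eigenvalues satisfy $|\lambda|\les\ep^3$.} For an eigenfunction we have
$E'=2\Re\lambda\,E\ge0$, and hence $\cD\les\ep^2\|\sw\|^2$. On the range of $\pi$ we have
$\sigma=V+O(\ep^2)$ and $I_a=1+O(\ep^2)$. For large $R$ it follows that
$\|\pi(V\sn+\su_1)\|\gtrsim\|\sw\|$. On the other hand, \eqref{conj} gives
\[
\lambda(V\sn+\su_1)=\p_a\big[(c-V)(V\sn+\su_1)+(1-I_a)\sn+O_{L^2}(\ep^2\|\sw\|)\big]
-iV\rho_c\,\zeta\cdot\su_\perp .
\]
Since $\|\su_\perp\|\les\ep\|\sw\|$, the right side is $O(\ep^3\|\sw\|)$ once $\pi$ is
applied.

\subsection{The Evans function}\label{ss-ev}
Put $\phi=Jn$ and $m=d_cn-\rho_c\psi'$. The eigenvalue problem for $L(\eta)$ is
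\[
m'=\lambda n-\eta^2\rho_c\psi,\qquad\phi''=(e^{\phi_c}+\eta^2)\phi-n,
\]
where, with $\Delta_c=d_c^2-P'(\rho_c)=1+O(\ep^2)$,
\[
\Delta_c\,n=d_cm+\rho_c(\phi+\lambda\psi),\qquad
\Delta_c\,\psi'=h'(\rho_c)m+d_c(\phi+\lambda\psi).
\]
Let $\ep_*=\ep\sqrt{V/2}$ and rescale by
\[
x=\ep_*z,\qquad\lambda=\frac{\ep_*^3}{2V}\Lambda,\qquad
\eta^2=\frac{3\ep_*^4}{V^2}s,\qquad
(\psi,\phi,\phi',m)=\Big(\frac V{\ep_*}Y_1,\ Y_2,\ \ep_*Y_3,\ \frac{\ep_*^2}VY_4\Big).
\]
The function $e^{\phi_c}-\rho_c/\Delta_c$ is the coefficient of the linearized profile
equation. By \eqref{kdv}, it equals $\ep_*^2(4-12\sech^2x+O(\ep^2))$. We thus obtain a
system $Y'=A_\ep(x;\Lambda,s)Y$ which is a regular perturbation of
\begin{equation}\label{KP}
Y_1'=Y_2,\quad Y_2'=Y_3,\quad Y_3'=(4-12\sech^2x)Y_2-Y_4-\tfrac\Lambda2Y_1,\quad
Y_4'=\tfrac\Lambda2Y_2-3sY_1 .
\end{equation}
More precisely, $A_\ep=A_\ep^\infty+R_\ep(x)$. As $\ep\to0$, the matrix $A_\ep^\infty$
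converges and $R_\ep$ converges in $L^1(\R)$, locally uniformly in
$(\Lambda,s)\in\mathbb C^2$. Eigenfunctions satisfy $e^{\alpha x}Y\in H^1$, where
$\alpha=a/\ep_*\in(0,1)$ does not depend on $\ep$. By Section \ref{ss-red}, we only need
to consider a fixed compact set
$\Omega=\{\Re\Lambda\ge0,\ |\Lambda|\le C,\ 0\le s\le C\}$.

The eigenvalues of $A_0^\infty$ are the roots of
\begin{equation}\label{char}
\mu^4-4\mu^2+\Lambda\mu-3s=0 .
\end{equation}
A root $\mu=-\alpha+i\xi$ with $s\ge0$ would force
$\Re\Lambda=\alpha^3-4\alpha-3\alpha\xi^2-3\alpha s|\mu|^{-2}<0$. At $\Lambda=s=0$ the
roots are $0,0,2,-2$. Hence, near $\Omega$ and for small $\ep$, the matrix
$A_\ep^\infty$ has exactly one eigenvalue $\mu$ with $\Re\mu<-\alpha$, and the other three
have real part greater than $-\alpha$. Let $r$ and $l$ be right and left eigenvectors for
$\mu$, with $lr=1$. The Volterra equation
\[
\mathbf y(x)=r-\int_x^\infty e^{(A^\infty_\ep-\mu)(x-x')}R_\ep(x')\mathbf y(x')\,dx'
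\]
has a bounded solution on $\R$, and $Y^+=e^{\mu x}\mathbf y$ spans the solutions that lie
in the weighted space near $+\infty$. In the same way, the adjoint system $Z'=-ZA_\ep$ has
a solution $Z^-\sim e^{-\mu x}l$ at $-\infty$. The Evans function
\[
D_\ep(\Lambda,s)=Z^-Y^+=\lim_{x\to-\infty}l\,\mathbf y(x)
\]
is analytic near $\Omega$ and real for real arguments. It converges uniformly to $D_0$ as
$\ep\to0$.

\begin{lem}\label{chain}
Fix $\ep$. The eigenvalues of $L(\eta)$ corresponding to points near $\Omega$ are
geometrically simple. If $L(\eta)$ has a Jordan chain of length $j$ at such an eigenvalue,
then $D_\ep(\cdot,s)$ vanishes there to order at least $j$.
\end{lem}

\begin{proof}
Every eigenfunction corresponds to a multiple of $Y^+$, which proves the first claim. A
chain at $\Lambda_0$ gives functions $Y(\Lambda)$, polynomial in $\Lambda$, such that
$Y(\Lambda_0)\ne0$ and $Y'-A_\ep Y=O(|\Lambda-\Lambda_0|^j)$ in the weighted $L^2$ space.
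The exponential dichotomy on $\R_+$ gives
$Y|_{x=0}=C(\Lambda)Y^+|_{x=0}+O(|\Lambda-\Lambda_0|^j)$, where $C(\Lambda)$ has a nonzero
limit at $\Lambda_0$. On the other hand,
$Z^-Y|_{x=0}=\int_{-\infty}^0Z^-(Y'-A_\ep Y)\,dx=O(|\Lambda-\Lambda_0|^j)$.
\end{proof}

We now compute $D_0$, which recovers the spectral curves of \cite{APS,Mi}. System
\eqref{KP} is the linearized KP-II equation
\[
Y_1''''-4Y_1''+12(\sech^2x\,Y_1')'+\Lambda Y_1'-3sY_1=0 .
\]
By substitution and \eqref{char}, it has the solution
\[
Y_1=e^{\mu x}\big(C_0+\mu\tanh x+\sech^2x\big),\qquad
C_0=-\frac{4\mu^3+8\mu+\Lambda}{12\mu}.
\]
This solution corresponds to a nonzero multiple of $Y^+$, so $C_0+\mu\ne0$. Using
\eqref{char} again, we find
\[
D_0=\frac{C_0-\mu}{C_0+\mu},\qquad
-12\mu(C_0-\mu)=\Lambda+4\mu(\mu+1)(\mu+2)=\frac3\mu\big(s+\mu^2(\mu+2)^2\big).
\]
At a zero of $D_0$ we have $\mu(\mu+2)=\pm i\sqrt s$. Since $\Re\mu<-\alpha$, this gives
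$\mu+1=-\sqrt{1\pm i\sqrt s}$, and so
\[
\Lambda=\pm4i\sqrt s\,\sqrt{1\pm i\sqrt s}=\pm4i\sqrt s-2s+O(s^{3/2}).
\]
These numbers have negative real part when $s>0$. Hence the only zero of $D_0$ in $\Omega$
is $(0,0)$. It is a double zero of $D_0(\cdot,0)$, because $\Lambda=-\mu(\mu-2)(\mu+2)$
when $s=0$.

By Rouch\'e's theorem, for $\ep$ and $|s|$ small, $D_\ep(\cdot,s)$ has exactly two zeros
in a fixed disc around $0$. Their sum $\tau_\ep(s)$ and their product $\pi_\ep(s)$ are
analytic in a fixed disc. They converge uniformly to $\tau_0=-4s+O(s^2)$ and
$\pi_0=16s+O(s^2)$. Differentiating the profile equations gives
\[
L(0)Q'=0,\qquad L(0)\p_cQ=-Q' .
\]
By Lemma \ref{chain}, $\tau_\ep(0)=\pi_\ep(0)=0$. Hence $\tau_\ep/s$ and $\pi_\ep/s$ also
converge uniformly. For $0<s\le s_0$, with $s_0$ independent of $\ep$, the two zeros are
therefore non-real, conjugate, and have negative real part. On the rest of $\Omega$, the
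function $D_\ep$ does not vanish, by uniform convergence.

We have proved the following for small $\ep$. If $0<\eta\le A\ep^2$, then $L(\eta)$ has no
spectrum in $\{\Re\lambda\ge0\}$. The only spectrum of $L(0)$ in this half-plane is the
eigenvalue $0$, with a single Jordan block of size two.

\subsection{End of the proof}
We now fix $\ep$, and constants may depend on it. Since $\Delta_c\ne0$, the derivative
$\p_z(n,\p_z\psi)$ can be recovered from $L(n,\psi)$. Hence
\begin{equation}\label{ell}
\|w\|_{X^{m+1}}\sim\|Lw\|_{X^m}+\|\na_yw\|_{X^m}+\|w\|_{X^m},
\end{equation}
and likewise on the line.

\emph{Proof of (i).} The operator $L(\eta)-L(0)$ is bounded and analytic in $\eta^2$. The
Riesz projection at $0$ therefore continues analytically to a projection $\Pi(\eta)$ of
rank two. We take $g_1=-\Pi Q'$ and $g_2=\Pi\p_cQ$, which are smooth by \eqref{ell}. The
eigenvalues of the real matrix $M(\eta)$ correspond to zeros of $D_\ep$, so they are given
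by the conjugate pair found above. Their expansion follows from
$\tau_\ep'(0)<0<\pi_\ep'(0)$. Finally, the kernel of $L(0)^*$ is one-dimensional and
contains $\ell_2(0)$. It also contains $\ell$, because
\[
\ell\big(L(0)(n,\psi)\big)=-\int\Big(n\big(d_cu_c'-h'(\rho_c)n_c'-\phi_c'\big)
+\psi'\big(d_cn_c'-\rho_cu_c'\big)\Big)dz=0
\]
by \eqref{profile}.

\emph{Proof of (ii).} By Section \ref{ss-red}(b), $e^{tL(\eta)}$ decays exponentially for
each $\eta\in(0,A\ep^2]$. The same holds for $e^{tL(\eta)}(1-\Pi(\eta))$ for each
$\eta\le\eta_0$. For fixed $t$ these operators are norm continuous in $\eta$, so the decay
is uniform on compact sets. Together with Section \ref{ss-red}(a), this shows that
$\mathcal S(t)=e^{tL}(1-\chi\Pi)$ has norm $O(e^{-\kappa t})$ on $X^0$, for some
$\kappa>0$. Since $\mathcal S(t)$ commutes with $L$ and $\na_y$, the same holds on $X^m$
by \eqref{ell}. In particular, $e^{tL}$ has norm $O(e^t)$ on $X^m$.

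It remains to localize in $y$. Given $N$, conjugation by $\jb{y/R}^N$ changes $L$ by an
operator of norm at most $1$ on $X^m$, provided $R$ is large. Also, $\chi\Pi$ is a
convolution in $y$ with a Schwartz kernel. Let $w$ be supported in $\{|y|\le2\}$. The
$X^m$ norm of $\mathcal S(t)w$ on $\{|y-j|\le2\}$ is then at most
\[
C_N\min\big(e^{-\kappa t},\ e^{C't}\jb j^{-N}\big)\|w\|_{X^m},
\]
where $C'$ does not depend on $N$. For large $N$ this is
$O(e^{-\kappa t/2}\jb j^{-3}\|w\|_{X^m})$. A partition of unity, translation invariance
in $y$ and Young's inequality on $\mathbb Z^2$ give the bound on $X^{m,r}$. \qed

\appendix

\section{Dispersive and bilinear estimates}

The first lemma is a frequency localized form of the decay estimate of \cite{GP}.

\begin{lem}\label{disp}
We have $\|e^{it\omega}P_\lambda f\|_9\les
(\lambda\jb\lambda^2)^{7/9}\jt^{-28/27}\|P_\lambda f\|_{9/8}$.
\end{lem}

\begin{proof}
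The term $c\xi$ only produces a translation. By interpolation with $L^2$, it suffices to
bound the radial kernel
\[
\int_0^\infty e^{itp(r)}\,\frac{\sin(r\varrho)}{r\varrho}\,\varphi(r/\lambda)\,r^2\,dr,
\qquad\varphi\in C_c^\infty(0,\infty),\quad\varrho\ge0,
\]
by $C\lambda\jb\lambda^2\jt^{-4/3}$. It is trivially $O(\lambda^3)$, so let $t\ge1$. If
$\varrho\le Kt/(2V)$, the phase is not stationary by \eqref{pprime}, and the kernel is
$O(\lambda^3(\lambda t)^{-4/3})$.

Otherwise the factor $1/\varrho$ gains $1/t$. With $\varsigma=\jb r^{-2}$, one computes
\[
p''=r\varsigma^2\sigma^{-3}\big(K(1-4\varsigma)-3\varsigma^2\big).
\]
Thus $|p''|\sim r$ near $0$ and $|p''|\sim r^{-3}$ near $\infty$, and $p''$ has a single
positive zero, which is simple. By van der Corput's lemma,
$\int e^{i(tp\pm r\varrho)}\varphi(r/\lambda)\,r\,dr=O(\lambda\jb\lambda^{4/3}t^{-1/3})$,
which proves the claim.
\end{proof}

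The next lemma replaces the bilinear estimates of \cite{GP,RS}. The lower bound on the
phase is essentially that of \cite{GP}. Decompositions into angular sectors are used for
the ion phase in \cite{GIP}.

\begin{lem}\label{bilinear}
Let $B$ have the symbol \eqref{defB}, and let $\frac1r+\frac1{r_1}+\frac1{r_2}=1$. Denote
by $\lambda_{\max}$ and $\lambda_{\min}$ the largest and the smallest of
$\lambda,\lambda_1,\lambda_2$. If $r,r_1,r_2\ge2$, then
\[
\|P_\lambda B(P_{\lambda_1}f,P_{\lambda_2}g)\|_{r'}\les
\jb{\lambda_{\max}}^2\jb{\lambda_{\min}}^2\|f\|_{r_1}\|g\|_{r_2}.
\]
If $\lambda_{\max}\gtrsim1$, the estimate holds for all $r,r_1,r_2\ge1$, with
$\jb{\lambda_{\min}}^4$ in place of $\jb{\lambda_{\min}}^2$.
\end{lem}

\begin{proof}
By duality we consider a trilinear form on $k_1+k_2+k_3=0$, with phase
$\Phi=\pm p(k_1)\pm p(k_2)\pm p(k_3)$. Relabel the frequencies so that
$\varrho_j=|k_j|\sim\lambda_j$ and $\lambda_1\le\lambda_2\sim\lambda_3$. Put
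\[
d=\frac{\lambda_2}{\jb{\lambda_1}\jb{\lambda_2}},\qquad
\theta=\frac{|k_1\times k_2|}{\varrho_1\varrho_2}.
\]
It suffices to show that the form with symbol $1/\Phi$ has norm $O(\lambda_1^{-1}d^{-2})$
when all exponents are at least $2$, and norm $O(\lambda_1^{-1}d^{-4})$ in general.

\emph{Step 1: $|\Phi|\gtrsim\lambda_1(\theta^2+d^2)$.} This is clear if the three signs
agree. Otherwise, for a permutation $(i,j,l)$ of the indices with $\varrho_j\le\varrho_i$,
\[
|\Phi|=\big[p(\varrho_i)+p(\varrho_j)-p(\varrho_i+\varrho_j)\big]
+\big[p(\varrho_i+\varrho_j)-p(\varrho_l)\big].
\]
Since $\sigma$ decreases, the first bracket is at least
$\varrho_j(\sigma(\varrho_j)-\sigma(\varrho_i+\varrho_j))
\gtrsim\varrho_j\varrho_i^2\jb{\varrho_i}^{-2}\jb{\varrho_j}^{-2}$. This is comparable to
$\lambda_1d^2$ unless $\varrho_j\gg\lambda_1$. In that case $l=1$, and the second bracket
is comparable to $\lambda_2$. In all cases the second bracket is comparable to
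$\varrho_i+\varrho_j-\varrho_l$, by \eqref{pprime}. Heron's formula reads
\[
(\varrho_1+\varrho_2+\varrho_3)(\varrho_2+\varrho_3-\varrho_1)
(\varrho_1+\varrho_2-\varrho_3)(\varrho_1+\varrho_3-\varrho_2)
=4\varrho_1^2\varrho_2^2\theta^2 .
\]
The first two factors are $O(\lambda_2)$ and the last two are $O(\lambda_1)$. Hence each
factor is at least a constant times $\lambda_1\theta^2$.

\emph{Step 2: sectors.} We decompose the symbol smoothly into the regions
$\theta+d\sim\Theta$, with $\Theta$ dyadic. We then decompose according to the direction
$e$ of $k_2$, at scale $\Theta$. On each piece, all three frequencies lie in a double cone
of aperture $O(\Theta)$ around $e$. Rescale $k_1$ and $k_2$ by $\lambda_j$ along $e$ and
by $\lambda_j\Theta$ across $e$. We claim that all derivatives of $\Phi$ in the rescaled
variables are $O(|\Phi|)$.

If $\lambda_1\ll\lambda_2$ and the signs of $p(k_2)$ and $p(k_3)$ agree, then
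$|\Phi|\sim\lambda_2$ and the claim is clear. In the other cases we use the following
observation. Suppose that $F$ is even and is a symbol of size $\lambda_j\tau$ in the
rescaled variables on $|k|\sim\lambda_j$, for each $j$. Then the signed sum
$\sum_j\pm F(k_j)$ is a symbol of size $\lambda_1\tau$. This is obvious if
$\lambda_1\sim\lambda_2$. Otherwise it follows from
$F(k_1+k_2)-F(k_2)=\int_0^1k_1\cdot\na F(k_2+sk_1)\,ds$.

If $\Theta\sim1$, take $F=p$ and $\tau=1$, and use Step 1. If $\Theta\ll1$, then either
$\lambda_2\ll1$ or $\lambda_1\gg1$. Put $c_*=V$ in the first case and $c_*=\sqrt K$ in the
second. The observation applies to $F(k)=p(k)-c_*|k\cdot e|$ with $\tau=\Theta^2$. On each
component of the support, the remaining sum $c_*\sum_j\pm|k_j\cdot e|$ equals either $0$
or $\pm2c_*k_j\cdot e$ for some $j$. Its derivatives are thus bounded by its size, which
is $O(|\Phi|+\lambda_1\Theta^2)=O(|\Phi|)$ by Step 1. This proves the claim.

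\emph{Step 3: summation.} By Steps 1 and 2, each piece of $1/\Phi$ has a kernel with $L^1$
norm $O(\lambda_1^{-1}\Theta^{-2})$. The form is therefore bounded by a constant times
\[
\sum_{\Theta\gtrsim d}\lambda_1^{-1}\Theta^{-2}\sum_e\prod_{j=1}^3\|P_ef_j\|_{r_j},
\]
where $P_e$ is a smooth projection to the double cone, on the dyadic shell of $f_j$. These
projections have uniformly integrable kernels and bounded overlap. Interpolation between
$r=2$ and $r=\infty$ gives $(\sum_e\|P_ef\|_r^r)^{1/r}\les\|f\|_r$ for $r\ge2$. H\"older's
inequality in $e$ then gives the first assertion. For the second, we use instead that there
are $O(\Theta^{-2})$ sectors.
\end{proof}

\end{document}
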